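\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\MV}{\mathfrak{M}V}

\begin{document}

\title[Derivations and spectra of weighted algebras]{Derivations and the spectrum of a weighted algebra of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46G20, 46G25, 46J15}
\keywords{weighted algebras, entire functions, spectrum, derivations, Aron--Berner extension}

\begin{abstract}
We give a short proof of the theorem of Carando and Sevilla-Peris on the analytic structure of the spectrum of a weighted algebra of entire functions on a symmetrically regular Banach space. Translations by points of the bidual are constructed as exponentials of derivations. The Riemann domain structure, the holomorphy of the Gelfand transforms and their growth on each sheet then follow from one Cauchy estimate and one commutation relation. We also apply the method to algebra homomorphisms.
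\end{abstract}

\maketitle

\section*{Introduction}

This note concerns algebras of entire functions of restricted growth on a complex Banach space $X$. Let $\eta:[0,\infty[\,\to\,]0,\infty[$ be decreasing, with $t^k\eta(t)\to0$ as $t\to\infty$ for every $k$, and suppose that
\begin{equation}\label{eta}
\eta(s)\eta(t)\le C\eta(s+t)\qquad(s,t\ge0).
\end{equation}
The family $V$ of weights $v_n(x)=\eta(\|x\|)^{1/n}$, $n\ge1$, defines the algebra
\[
HV(X)=\Big\{f \text{ entire on } X:\ \|f\|_n=\sup_{x\in X}v_n(x)|f(x)|<\infty\text{ for all }n\Big\}.
\]
Its spectrum $\MV(X)$ consists of the non-zero continuous multiplicative linear functionals.

Carando and Sevilla-Peris proved that, when $X$ is symmetrically regular, $\MV(X)$ is a Riemann domain made of copies of $X^{**}$, that every $f\in HV(X)$ extends holomorphically to it, and that the extension belongs to $HV$ on each copy. This is Theorem 3.3 of \cite{CS}, together with the statements just before and after it. The model is the theory of functions of bounded type developed by Aron, Cole and Gamelin \cite{ACG} and by Aron, Galindo, Garc\'{\i}a and Maestre \cite{AGGM}; see also \cite[Section 6.3]{Di}. Later work treats further weighted algebras \cite{CGMS} and algebras defined by polynomial ideals \cite{CDM,Mu}.

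The constructions in \cite{CS} and \cite{CDM} first extend a function to $X^{**}$ and then translate it, and they refer to \cite{Di} for the group law of the translations. In \cite{CS}, the extension is controlled by the Davie--Gamelin theorem \cite{DG} and the translation by a lemma on composition operators. Holomorphy is then obtained from a double series of polynomials, which requires a weighted polarization inequality, auxiliary weights depending on the degrees, and the absolute Schauder decomposition of \cite{GMR}.

Our aim is to prove the whole theorem without these tools. A point $z\in X^{**}$ defines a derivation $D_zf(x)=z(df(x))$, and this involves no extension of $f$. Cauchy's inequality bounds $D_z$ in each norm $\|\cdot\|_n$ separately, so we may take $\exp D_z$ as the translation by $z$. Multiplicativity is then Leibniz's rule, the group law is $D_zD_w=D_wD_z$, and the exponential series is already the power series of the Gelfand transform on a sheet. The complete proof is in Sections \ref{sec-der} and \ref{sec-spec}.

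Section \ref{sec-hom} is an application. It recovers the Banach--Stone theorem of \cite{CS} and describes the homomorphisms that preserve sheets. One of the conditions in the description given in \cite[Theorem 4.4]{CS} has to be strengthened, as we show by an example.

The ingredients have a history. Letting a point of the bidual act on polynomials one variable at a time goes back to Aron and Berner \cite{AB}; see also Zalduendo \cite{Za}. The series that defines our sheets is the one used in \cite{AGGM} for functions of bounded type, where its terms are written as Aron--Berner extensions of Taylor polynomials (see also \cite[Section 2]{CMV}). Lemma \ref{commute} is the familiar bilinear argument on regularity \cite{ACG}, and exponentiating a derivation is a classical device in Banach algebras. What we add is the observation that, once the terms of the series are treated as powers of one operator, the theory of polynomial extensions and decompositions is no longer needed.

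\smallskip
We end the introduction with some notation. Dividing $\eta$ by $C$ only rescales the norms, so \emph{we assume that $C=1$ in \eqref{eta}}. Then $\eta\le\eta(0)\le1$ and the norms increase with $n$. The space $HV(X)$ is complete, since the weights are bounded below on balls, and $\|fg\|_n\le\|f\|_{2n}\|g\|_{2n}$. The decay of $\eta$ gives a continuous inclusion $X^*\subset HV(X)$, and hence a projection
\[
\pi:\MV(X)\to X^{**},\qquad \pi(\phi)=\phi|_{X^*}.
\]
(The decay is needed for the same reason in \cite{CS}; without it, Cauchy's inequalities leave only the constants in $HV(X)$.) We regard $X$ as a subspace of $X^{**}$, and define the weights on $X^{**}$ by the same formula.

An operator $T:X\to X^*$ is symmetric if $Tx(y)=Ty(x)$ for all $x,y$. The space $X$ is \emph{regular} if all bounded operators $X\to X^*$ are weakly compact, and \emph{symmetrically regular} if the symmetric ones are. Besides elementary properties of holomorphic mappings, the proof uses two classical theorems \cite{DS}. By Goldstine's theorem, $X$ is $w^*$-dense in $X^{**}$. By Gantmacher's theorem, weak compactness of an operator $T:E\to F$ between Banach spaces is equivalent to $T^{**}(E^{**})\subset F$, and also to weak compactness of $T^*$.

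\section{Derivations of weighted algebras}\label{sec-der}

If $f$ is entire on $X$, its differential $df:X\to X^*$ is holomorphic. Hence, for $z\in X^{**}$, the function
\[
D_zf(x)=z\big(df(x)\big)\qquad(x\in X)
\]
is entire. It is linear in $z$ and in $f$, and $D_z(fg)=fD_zg+gD_zf$. We begin with the estimate on which everything rests.

\begin{lemma}\label{cauchy}
For $f\in HV(X)$, $z_1,\dots,z_k\in X^{**}$, $r>0$ and $n\ge1$,
\[
\frac1{k!}\|D_{z_1}\cdots D_{z_k}f\|_n\le\Big(\frac er\Big)^k\|z_1\|\cdots\|z_k\|\,\frac{\|f\|_n}{\eta(r)^{1/n}}.
\]
\end{lemma}

\begin{proof}
Write $M(g,t)=\sup_{\|x\|\le t}|g(x)|$. Cauchy's inequality for the first derivative gives $M(D_zg,t)\le\|z\|M(g,t+s)/s$ for $s>0$. Using it $k$ times with $s=r/k$, we get
\[
|D_{z_1}\cdots D_{z_k}f(x)|\le(k/r)^k\|z_1\|\cdots\|z_k\|\,M(f,\|x\|+r).
\]
Now $k^k\le e^kk!$ and, as $\eta$ is decreasing and satisfies \eqref{eta},
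\[
M(f,\|x\|+r)\le\frac{\|f\|_n}{\eta(\|x\|+r)^{1/n}}\le\frac{\|f\|_n}{v_n(x)\,\eta(r)^{1/n}}.\qedhere
\]
\end{proof}

Symmetric regularity enters only through second derivatives.

\begin{lemma}\label{commute}
If $X$ is symmetrically regular, then $D_zD_w=D_wD_z$ for all $z,w\in X^{**}$.
\end{lemma}

\begin{proof}
Fix $f$ and $x$. The operator $T=d(df)(x):X\to X^*$ is symmetric, hence weakly compact. By the chain rule $d(D_wf)(x)=T^*w$, so
\[
D_zD_wf(x)=z(T^*w)=(T^{**}z)(w).
\]
Both $T^*w$ and $T^{**}z$ belong to $X^*$. Thus this bilinear form in $(z,w)$ is separately $w^*$-continuous. It is symmetric on $X\times X$ and therefore, by Goldstine's theorem applied to each variable, on $X^{**}\times X^{**}$.
\end{proof}

We can now exponentiate. Take $r=6\rho$ in Lemma \ref{cauchy}. Since $e/6<1/2$ and $\eta(6\rho)\ge\eta(\rho)^6$, we have
\begin{equation}\label{term}
\frac1{k!}\|D_z^kf\|_n\le2^{-k}\,\eta(\rho)^{-6/n}\|f\|_n\qquad(\|z\|\le\rho,\ k\ge0),
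\end{equation}
the cases $k=0$ and $\rho=0$ being trivial. So the series
\[
\tau_zf=\sum_{k=0}^\infty\frac{D_z^kf}{k!}
\]
converges in $HV(X)$, uniformly for $z$ in bounded sets, and
\begin{equation}\label{tau}
\|\tau_zf\|_n\le2\,\eta(\|z\|)^{-6/n}\|f\|_n.
\end{equation}

\begin{proposition}\label{group}
Let $X$ be symmetrically regular. Each $\tau_z$ is a continuous unital algebra endomorphism of $HV(X)$. Moreover, $\tau_0$ is the identity and
\[
\tau_z\tau_w=\tau_{z+w},\qquad \tau_zx^*=x^*+z(x^*)\qquad(z,w\in X^{**},\ x^*\in X^*).
\]
\end{proposition}

\begin{proof}
Continuity is \eqref{tau}. By Leibniz's rule, the series for $\tau_z(fg)(x)$ is the Cauchy product of the absolutely convergent series for $\tau_zf(x)$ and $\tau_zg(x)$. Next, the double series
\[
\tau_z\tau_wf=\sum_{i,j\ge0}\frac{D_z^iD_w^jf}{i!\,j!}
\]
converges absolutely in every norm, by two applications of \eqref{term}. By Lemma \ref{commute} and the binomial formula, its terms with $i+j=k$ add up to $D_{z+w}^kf/k!$. The remaining assertions hold because $D_0=0$, $D_z1=0$, and $D_zx^*$ is the constant $z(x^*)$.
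\end{proof}

Let us check that these are the translations used in \cite{CS}. By definition, the Aron--Berner extension of $f$ is $\bar f(z)=\sum_k\bar B_k(z,\dots,z)/k!$, where $B_k$ is the $k$-linear form $d^kf(0)$ and $\bar B_k(z,\dots,z)$ results from applying $z$ to each of its variables in turn. By the chain rule, applying $z$ to the last variable of $d^kf(0)$ gives $d^{k-1}(D_zf)(0)$. Inductively, $\bar B_k(z,\dots,z)=D_z^kf(0)$, and so $\bar f(z)=\tau_zf(0)$. For $x\in X$, Taylor's formula reads $g(x)=\tau_xg(0)$. With $g=\tau_zf$, Proposition \ref{group} gives
\begin{equation}\label{AB}
\tau_zf(x)=\tau_{x+z}f(0)=\bar f(x+z).
\end{equation}

\section{The spectrum}\label{sec-spec}

Let $X$ be symmetrically regular. By Proposition \ref{group}, the additive group $X^{**}$ acts on $\MV(X)$ by $\phi\mapsto\phi\circ\tau_z$. The orbits are called \emph{sheets}. Following \cite{CS}, we put
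\[
V_{\phi,\varepsilon}=\{\phi\circ\tau_z:\|z\|<\varepsilon\},\qquad f''(\phi)=\phi(f).
\]
By \eqref{AB}, the sheet of the evaluation at $0$ consists of the functionals $\delta_z:f\mapsto\bar f(z)$. Thus the Gelfand transform $f''$ extends both $f$ and $\bar f$.

\begin{theorem}[Carando and Sevilla-Peris]\label{main}
Let $X$ be symmetrically regular.
\begin{enumerate}
\item[(a)] The sets $V_{\phi,\varepsilon}$, $\varepsilon>0$, form a neighbourhood basis at $\phi$ for a Hausdorff topology on $\MV(X)$. Its connected components are the sheets, and $\pi$ maps each sheet homeomorphically onto $X^{**}$. In particular, $\MV(X)$ is a Riemann domain over $X^{**}$.
\item[(b)] For every $f\in HV(X)$, the function $f''$ is holomorphic on $\MV(X)$.
\item[(c)] For every $\phi\in\MV(X)$, the function $f_\phi(z)=f''(\phi\circ\tau_z)$ belongs to $HV(X^{**})$, and $f\mapsto f_\phi$ is continuous from $HV(X)$ to $HV(X^{**})$.
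\end{enumerate}
\end{theorem}

\begin{proof}
(a) The sheets partition $\MV(X)$. Proposition \ref{group} gives
\[
\pi(\phi\circ\tau_z)=\pi(\phi)+z,
\]
so $\pi$ maps each sheet bijectively onto $X^{**}$. Use this bijection to carry the norm topology to the sheet, and give $\MV(X)$ the topology of the disjoint union. Then $V_{\phi,\varepsilon}$ corresponds to the open ball with centre $\pi(\phi)$ and radius $\varepsilon$, and (a) follows.

(b) We have to show that each $f_\phi$ is entire. Since $\phi$ is continuous,
\[
f_\phi(z)=\sum_{k=0}^\infty\frac{\phi(D_z^kf)}{k!}
\]
uniformly on bounded subsets of $X^{**}$. The $k$-linear form $\phi(D_{z_1}\cdots D_{z_k}f)$ is bounded by Lemma \ref{cauchy}, so the $k$-th term is a continuous $k$-homogeneous polynomial in $z$. Hence $f_\phi$ is entire.

(c) Choose $K$ and $m$ with $|\phi(g)|\le K\|g\|_m$ for all $g$. For $n\ge m$, inequality \eqref{tau} gives
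\[
v_n(z)|f_\phi(z)|\le K\,v_n(z)\|\tau_zf\|_{6n}\le2K\|f\|_{6n}.
\]
As the weights increase with $n$, this proves (c).
\end{proof}

\section{Algebra homomorphisms}\label{sec-hom}

In this section $\eta(t)=e^{-t}$, and $A:HV(X)\to HV(Y)$ is a continuous unital algebra homomorphism. It induces the mapping $\theta_A(\psi)=\psi\circ A$ from $\MV(Y)$ to $\MV(X)$. The first statement is \cite[Lemma 4.1]{CS}; we test $A$ on powers instead of truncated exponentials.

\begin{lemma}\label{affine}
There is a bounded operator $R:X^*\to Y^*$ such that $Ax^*=Rx^*+(Ax^*)(0)$ for all $x^*\in X^*$.
\end{lemma}

\begin{proof}
Choose $K\ge1$ and $m$ with $\|Ag\|_1\le K\|g\|_m$ for all $g$. If $\|x^*\|\le1$, then $\|(x^*)^k\|_m\le(mk/e)^k$, so
\[
|Ax^*(y)|^k\le Ke^{\|y\|}(mk/e)^k.
\]
Taking $\|y\|<k\le\|y\|+1$, we get $|Ax^*(y)|\le Km(1+\|y\|)$. By Cauchy's inequalities $Ax^*$ is affine, and its linear part has norm at most $Km$.
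\end{proof}

The next result is \cite[Theorem 4.3]{CS}. The homomorphism $A_S$ in the proof is the one used there, and it comes from the polynomial theorems of \cite{LZ} and \cite{CCG}. Derivations let us invert it directly.

\begin{theorem}
If $HV(X)$ and $HV(Y)$ are isomorphic topological algebras, then $X^*\cong Y^*$. The converse holds if both spaces are symmetrically regular, or if $X$ is regular.
\end{theorem}

\begin{proof}
The operator $R$ of Lemma \ref{affine} is the action of $A$ on affine functions modulo constants. If $A$ is an isomorphism, the same lemma applied to $A^{-1}$ provides the inverse of $R$.

Now let $X$ and $Y$ be symmetrically regular, and let $S:X^*\to Y^*$ be an isomorphism. Put $A_Sf=\bar f\circ S^*|_Y$. If $N\ge\|S\|$ is a positive integer, then $\|A_Sf\|_n\le\|\bar f\|_{Nn}$. So $A_S:HV(X)\to HV(Y)$ is a continuous homomorphism, by Theorem \ref{main}(c) with $\phi=\delta_0$.

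Fix $y\in Y$ and set $u=S^*y$ and $\xi=d(\tau_uf)(0)\in X^*$. Differentiating $\bar f(u+\lambda z)=\tau_u\tau_{\lambda z}f(0)=\tau_{\lambda z}\tau_uf(0)$ at $\lambda=0$, we get
\[
d\bar f(u)(z)=\overline{D_zf}(u)=z(\xi)\qquad(z\in X^{**}).
\]
Hence $d(A_Sf)(y)=S\xi$ and, for $w\in Y^{**}$,
\[
D_wA_Sf(y)=(S^*w)(\xi)=A_SD_{S^*w}f(y).
\]
Summing the exponential series gives $\tau_wA_S=A_S\tau_{S^*w}$, and evaluation at $0$ gives $\overline{A_Sf}=\bar f\circ S^*$. Therefore $A_{S^{-1}}A_Sf=f$, and by symmetry $A_{S^{-1}}$ is the inverse of $A_S$.

Finally, if $X$ is regular and $X^*\cong Y^*$, then $Y$ is regular and the previous case applies. Indeed, given an operator $T:Y\to X^*$, the operator $T'=T^*|_X:X\to Y^*\cong X^*$ is weakly compact, and hence so is $T=(T')^*|_Y$.
\end{proof}

We turn to the action of $\theta_A$ on sheets. We write $\delta(Y^{**})$ for the sheet $\{\delta_w:w\in Y^{**}\}$.

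\begin{theorem}\label{sheets}
For symmetrically regular $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are $\phi\in\MV(X)$ and an affine $w^*$-$w^*$-continuous mapping $T:Y^{**}\to X^{**}$ such that $\overline{Af}(w)=\phi\big(\bar f(\cdot+Tw)\big)$ for all $f\in HV(X)$ and all $w\in Y^{**}$.
\item[(ii)] The image under $\theta_A$ of each sheet lies in a sheet.
\item[(iii)] The image under $\theta_A$ of $\delta(Y^{**})$ lies in a sheet.
\end{enumerate}
They are also equivalent to the continuity of $\theta_A$, and to its continuity on $\delta(Y^{**})$.
\end{theorem}

\begin{proof}
By \eqref{AB}, the formula in (i) says that $\theta_A(\delta_w)=\phi\circ\tau_{Tw}$. So each of (i) and (ii) implies (iii). Continuity on the connected set $\delta(Y^{**})$ implies (iii) as well.

Assume (iii), and let $\phi=\theta_A(\delta_0)$. Lemma \ref{affine} gives $\pi(\theta_A(\delta_w))=\pi(\phi)+R^*w$. Since $\pi$ is injective on each sheet,
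\begin{equation}\label{rep}
\delta_w\circ A=\phi\circ\tau_{R^*w}\qquad(w\in Y^{**}).
\end{equation}
This is (i), with $T=R^*$. For $y\in Y$ it yields
\[
\delta_y\circ\tau_wA=\delta_{y+w}\circ A=\phi\circ\tau_{R^*y}\tau_{R^*w}=\delta_y\circ A\tau_{R^*w}.
\]
Thus $\tau_wA=A\tau_{R^*w}$, and $\theta_A(\psi\circ\tau_w)=\theta_A(\psi)\circ\tau_{R^*w}$ for every $\psi\in\MV(Y)$. This proves (ii) and the continuity of $\theta_A$.
\end{proof}

In \cite[Theorem 4.4]{CS} the formula in (i) is required only for $w\in Y$. Theorem \ref{sheets} shows that this weaker condition is necessary for (iii). It is not sufficient.

\begin{example}\rm
Let $X=Y=c_0\oplus\ell_2$. An operator $X\to X^*=\ell_1\oplus\ell_2$ has four blocks. Three have reflexive domain or range, and the block $c_0\to\ell_1$ is compact by Pitt's theorem. So $X$ is regular.

Put $u_j=(0,e_j)$, fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and define
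\[
\phi(f)=\lim_{\mathcal U}f(u_j),\qquad Af(x)=\phi(\tau_xf)=\lim_{\mathcal U}f(x+u_j).
\]
Then $\phi\in\MV(X)$, and $A$ is a continuous endomorphism of $HV(X)$ by Theorem \ref{main}(c). The formula in (i) holds for $w\in Y$, with $T$ the identity. Also $\theta_A(\delta_0)=\phi$, and $R$ is the identity because $(u_j)$ is weakly null.

Consider $P(a,b)=\sum_ia_ib_i^2$ and $w=((1,1,\dots),0)\in X^{**}$. Since
\[
P((a,b)+u_j)-P(a,b)=a_j(2b_j+1)\longrightarrow0,
\]
we have $AP=P$. On the other hand, $D_wP(a,b)=\sum_ib_i^2$ and $D_w^2P=0$, so $\tau_wP(a,b)=\sum_i(a_i+1)b_i^2$. Therefore
\[
\delta_w(AP)=\tau_wP(0)=0,\qquad \phi(\tau_wP)=1.
\]
Thus \eqref{rep} fails, and so does (iii).
\end{example}

\end{document}
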